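# A short proof of the Demri–de Nivelle theorem on regular grammar logics with converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demri and de Nivelle translated every regular grammar logic with converse into the two-variable guarded fragment GF². They then deduced an EXPTIME upper bound from Grädel's theorem on the guarded fragment. We prove both results from the definitions, in about two pages. The translation is verified by a cycle of three short implications. The upper bound comes from deleting truth assignments that violate a list of clauses. It needs no decision procedure for another logic, and no tableaux or Hintikka sets.

## 1. The theorem

**Frames.** Let $\Sigma$ be a finite alphabet with a fixed-point-free involution $a\mapsto\bar a$. Extend it to words by $\overline{b_1\cdots b_m}=\bar b_m\cdots\bar b_1$.

A *frame* is a nonempty set $W$ with binary relations $R_a$ ($a\in\Sigma$) such that $R_{\bar a}=R_a^{-1}$. For a word $u$, write $wR_uv$ if some walk from $w$ to $v$ spells $u$. Thus $R_\varepsilon$ is equality. For a language $L$, put $R_L=\bigcup_{u\in L}R_u$.

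A *model* is a frame with a valuation. The operators $[a]$ and $\langle a\rangle$ have their usual meaning. The input formula $\varphi$ is in negation normal form: it is built from literals, $\top$ and $\bot$ by $\wedge,\vee,\langle a\rangle,[a]$.

**Grammars.** Let $S$ be a finite set of rules $a\to u$, with $a\in\Sigma$ and $u\in\Sigma^*$. Let $L_a$ be the set of words obtained from $a$ by zero or more rewriting steps. We make two assumptions.

- $S$ is *closed under converse*: if $a\to u$ is a rule, so is $\bar a\to\bar u$.
- $S$ is *regular*: each $L_a$ is accepted by a finite automaton $A_a$.

The automata are arbitrary. They may be nondeterministic and have $\varepsilon$-transitions, and $A_a$ need not resemble $A_{\bar a}$.

An *$S$-frame* is a frame with $R_u\subseteq R_a$ for every rule $a\to u$. An *$S$-model* is a model on an $S$-frame. A formula is *$S$-satisfiable* if it is true at some world of an $S$-model.

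**The translation.** Give each subformula $\beta=[a]\psi$ of $\varphi$ its own copy $A_\beta$ of $A_a$, with initial state $s_\beta$. Treat the states of these copies as fresh propositional variables. An *atom* is such a state or a variable of $\varphi$.

A model is the same thing as a first-order structure with a unary predicate for each atom and a binary predicate for each pair $\{a,\bar a\}$. We can therefore write first-order formulas in modal shorthand:

- $p$ means $p(x)$;
- $\langle b\rangle\chi$ means $\exists y\,(R_b(x,y)\wedge\chi(y))$;
- $[b]\chi$ means $\forall y\,(R_b(x,y)\to\chi(y))$, and $[\varepsilon]\chi$ means $\chi$;
- $\forall\chi$ means the sentence $\forall x\,\chi(x)$.

The Demri–de Nivelle translation $t$ fixes literals and constants, and commutes with $\wedge$, $\vee$ and $\langle a\rangle$. On $\beta=[a]\psi$ it is

$$
t(\beta)\;=\;s_\beta\;\wedge\bigwedge_{q\xrightarrow{b}r\text{ in }A_\beta}\forall\,(q\to[b]r)\;\wedge\bigwedge_{f\text{ accepting in }A_\beta}\forall\,(f\to t(\psi)).\tag{$*$}
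$$

Here $b$ ranges over $\Sigma\cup\{\varepsilon\}$. Every quantifier is guarded, and alternating $x$ and $y$ uses only two variables. So $t(\varphi)$ lies in GF².

One can always arrange that each automaton has one accepting state. Then $t$ inserts one template at each box, so for fixed $S$ its output has $O(|\varphi|)$ symbols and is computable in logarithmic space. The proof below does not need this normalisation.

**Theorem.** *Let $n$ be the total size of $\varphi$ and the automata, and let $k\le n^2$ be the number of atoms.*

**(A)** *$\varphi$ is $S$-satisfiable if and only if $t(\varphi)$ is satisfiable.*

**(B)** *Given $\varphi$ and the automata, $S$-satisfiability is decidable in deterministic time $2^{O(k)}n^{O(1)}$. In particular, it is in EXPTIME for every fixed $S$. If $\varphi$ is $S$-satisfiable, it has an $S$-model with at most $2^k$ worlds.*

**(C)** *The general satisfiability problem, in which a right- or left-linear grammar is part of the input, is EXPTIME-complete.*

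Part (A) is Theorem 3 of [1]. Parts (B) and (C) contain Theorem 4 of [1]. We use the numbering of the arXiv version. Section 5 specifies the input convention for (C).

## 2. Earlier proofs, and what is new

Demri [2] proved EXPTIME-completeness without converse. Demri and de Nivelle [1] proved the theorem with converse. Their proof of (A) has two main components.

- A least-fixed-point closure operator on frames, with a theorem describing it and a lemma on converses (their Theorem 2 and Lemma 3).
- An extension lemma for automata (their Lemma 5). It is applied once per box, innermost first, to build a chain of first-order structures. An induction then tracks truth along the chain.

For the upper bound they invoke Grädel's theorem that the guarded fragment of bounded arity is in EXPTIME [3]. They also give reductions to converse PDL and to tense logic with the universal modality.

Later EXPTIME proofs use tableau calculi with global caching, either with analytic cut (Nguyen and Szałas [4]) or without it (Nguyen [5]). Tiu, Ianovski and Goré [6] obtain decidability from nested sequents. Kikot, Shapirovsky and Zolin [7] obtain the finite model property from general transfer theorems for filtration.

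The shortest complete route I know from this literature has three stages. Prove (A) as in [1], pass to tense logic with the universal modality as in [1, §4.2], and decide that logic by Pratt's elimination of Hintikka sets [8]. The present proof simplifies that route in three ways.

1. **There is no extension lemma and no chain of structures.** We define all state predicates at once, from truth of the *untranslated* subformulas. The definitions do not depend on one another, and each $s_\beta$ becomes exactly equivalent to $\beta$.

2. **The decision procedure needs no Hintikka sets and no truth lemma for them.** Every clause is either a constraint on single edges or a box-free formula. The first kind can be built into a graph on truth assignments. The second kind is preserved by homomorphisms. The algorithm stops only when all clauses are true, so its soundness is immediate. This replaces Grädel's theorem. It also gives bounds whose exponent does not count diamonds or Boolean connectives.

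3. **There is no closure operator.** We use only the explicit relations $R_{L_a}$. We need neither the existence of a least closure nor any minimality argument.

Several ingredients are inherited. The relations $R_{L_a}$, the reading of a state as "every accepted continuation leads to $\psi$", and the idea of moving the automaton clauses outside the formula all come from [1]. Deleting bad worlds is Pratt's idea. Pan, Sattler and Vardi [9] shorten types in a related way, keeping only variables and modal subformulas.

Sections 3 and 4 use no cited result. The only imported result is the classical lower bound used in (C); the lower bound in [1] is also imported.

## 3. Proof of (A)

**Lemma 1.** *For any frame $(W,R)$, the relations $R'_a=R_{L_a}$ form an $S$-frame, and $R_a\subseteq R'_a$. If $(W,R)$ is already an $S$-frame, then $R'_a=R_a$.*

*Proof.* Since $a\in L_a$, we have $R_a\subseteq R'_a$. Taking converses in a derivation gives a derivation. So $L_{\bar a}=\{\bar u:u\in L_a\}$, and hence $R'_{\bar a}=(R'_a)^{-1}$.

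For a rule $a\to b_1\cdots b_m$ we have $L_{b_1}\cdots L_{b_m}\subseteq L_a$, where the empty product is $\{\varepsilon\}$. Therefore

$$R'_{b_1\cdots b_m}=R_{L_{b_1}\cdots L_{b_m}}\subseteq R'_a .$$

Finally, in an $S$-frame, a rewriting step from $u$ to $v$ gives $R_v\subseteq R_u$. So $R_u\subseteq R_a$ for all $u\in L_a$. ∎

For a subformula $\chi$ of $\varphi$, obtain $\chi^\circ$ by replacing each outermost box subformula $\beta$ with the atom $s_\beta$. Thus $\chi^\circ$ contains no box. The *clauses* are the following formulas, for each subformula $\beta=[a]\psi$:

$$
\begin{aligned}
q&\to[b]r &&\text{for each transition } q\xrightarrow{b}r \text{ of } A_\beta,\\
f&\to\psi^\circ &&\text{for each accepting state } f \text{ of } A_\beta.
\end{aligned}
$$

A *certificate* is a model in which every clause is true everywhere and $\varphi^\circ$ is true somewhere. Its frame need not be an $S$-frame.

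**Proposition 2.** *For each nonempty set $W$, the following are equivalent.*

1. *$\varphi$ is true somewhere in an $S$-model with domain $W$.*
2. *There is a certificate with domain $W$.*
3. *$t(\varphi)$ is true somewhere in a model with domain $W$.*

*Proof.* **(1)⇒(2).** Take such an $S$-model. For each $\beta=[a]\psi$ and each state $q$ of $A_\beta$, let $K_q$ be the language accepted starting from $q$. Define

$$w\models q\quad\text{iff}\quad v\models\psi\ \text{ for all } v \text{ with } wR_{K_q}v .$$

No state occurs in $\psi$, so this defines all state atoms at once.

A transition $q\xrightarrow{b}r$ gives $bK_r\subseteq K_q$. Hence $q\to[b]r$ holds everywhere.

We have $K_{s_\beta}=L_a$, and $R_{L_a}=R_a$ by Lemma 1. So $s_\beta$ and $\beta$ are true at the same worlds. Replacing equivalents, $\chi^\circ$ and $\chi$ are true at the same worlds, for every subformula $\chi$. In particular, $\varphi^\circ$ is true somewhere.

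If $f$ is accepting in $A_\beta$, then $\varepsilon\in K_f$. So $f$ implies $\psi$, and therefore $\psi^\circ$.

**(2)⇒(3).** In a certificate, $t(\chi)$ and $\chi^\circ$ are true at the same worlds, by induction on $\chi$. The two translations differ only at a box $\beta=[a]\psi$. There the induction hypothesis lets us replace $t(\psi)$ by $\psi^\circ$ in $(*)$. Every $\forall$-conjunct then asserts a clause, so it is true. What remains is $s_\beta=\beta^\circ$.

**(3)⇒(1).** Let $M=(W,R,V)$ be the given model. Let $M'=(W,R',V)$ be the $S$-model given by Lemma 1. We show by induction on subformulas $\chi$ that

$$M,w\models t(\chi)\quad\Longrightarrow\quad M',w\models\chi .$$

Literals, constants, $\wedge$ and $\vee$ are immediate. The diamond case follows from $R_a\subseteq R'_a$.

Let $\beta=[a]\psi$, and suppose that $M,w\models t(\beta)$ and $wR'_av$. Then some walk in $M$ from $w$ to $v$ spells a word accepted by $A_\beta$. So there are $b_1,\dots,b_m\in\Sigma\cup\{\varepsilon\}$ with

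$$s_\beta=q_0\xrightarrow{b_1}q_1\cdots\xrightarrow{b_m}q_m,\qquad w=w_0\,R_{b_1}\,w_1\cdots R_{b_m}\,w_m=v,$$

where $q_m$ is accepting. The three parts of $(*)$ give, in turn, $q_0$ at $w_0$, then $q_i$ at $w_i$ for each $i$, and then $t(\psi)$ at $v$. By the induction hypothesis, $M',v\models\psi$. Hence $M',w\models\beta$. ∎

The equivalence of (1) and (3) is (A).

## 4. Proof of (B)

By Proposition 2, it suffices to decide whether a certificate exists.

Identify a truth assignment with the set of atoms that it makes true. For a set $X$ of assignments, let $M_X$ be the following model. Its worlds are the members of $X$, and an atom $p$ is true at $x$ iff $p\in x$. For $b\in\Sigma$, put $xR_by$ iff both of these conditions hold:

- $q\in x$ implies $r\in y$, for every transition $q\xrightarrow{b}r$;
- $q\in y$ implies $r\in x$, for every transition $q\xrightarrow{\bar b}r$.

By construction, $R_{\bar b}=R_b^{-1}$, and every clause $q\to[b]r$ with $b\in\Sigma$ holds throughout $M_X$.

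> **Algorithm.** Start with the set $X$ of all $2^k$ assignments. While some world of $M_X$ falsifies a clause, delete that world from $X$. Accept iff $\varphi^\circ$ is true at some world of the final $M_X$. (Reject if $X$ becomes empty.)

If the algorithm accepts, the final $M_X$ is a certificate by definition.

Conversely, let $N$ be a certificate with domain $W$. Let $h(w)$ be the set of atoms true at $w$. We show that the inclusion $h(W)\subseteq X$, which holds initially, is maintained.

Suppose that it holds at some stage. The map $h:N\to M_X$ preserves literals. It also preserves edges. Indeed, if $wR_bv$ in $N$, then also $vR_{\bar b}w$, and the transition clauses at $w$ and at $v$ give the two conditions for $h(w)R_bh(v)$.

Consequently $h$ preserves the truth of every formula built from literals and constants by $\wedge$, $\vee$ and diamonds: it sends a witness for a diamond to a witness. The clauses that do not already hold by construction are

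$$\neg q\vee r\quad(\text{for } q\xrightarrow{\varepsilon}r)\qquad\text{and}\qquad\neg f\vee\psi^\circ ,$$

and these have that form. So every $h(w)$ satisfies every clause in $M_X$, and is not deleted.

The formula $\varphi^\circ$ also has that form. It is therefore true at some $h(w)$ in the final model, and the algorithm accepts.

There are at most $2^k$ deletions. Each round evaluates formulas of total size $n^{O(1)}$ in a model with at most $2^k$ worlds. The running time is thus $2^{O(k)}n^{O(1)}$. For fixed $S$ we fix the automata, so $k=O(|\varphi|)$.

On acceptance we have a certificate with at most $2^k$ worlds. Proposition 2 gives an $S$-model of $\varphi$ with the same domain. ∎

## 5. Proof of (C)

Part (B) applies to every class of grammars for which the automata can be built in polynomial time. This is the property of right- and left-linear grammars that [1] uses.

**The input convention.** A grammar is *right-linear* if its letters split into terminals and nonterminals so that every rule is $c\to u$ or $c\to ud$. Here $c,d$ are nonterminals and $u$ is a word of terminals. *Left-linear* is the mirror image.

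Taking converses exchanges these two forms. We therefore allow as input any converse-closed $S$ such that, for each letter $a$, the rules reachable from $a$ form a right-linear or a left-linear grammar. This includes:

- (i) every converse-closed system that is right-linear, or left-linear, as a whole;
- (ii) every right- or left-linear grammar together with its converse rules, provided that the converses of its nonterminals do not occur in the original grammar.

The upper bound holds for all allowed inputs, and hardness holds for one fixed system of type (ii). Type (i) alone yields only finite languages $L_a$. So the hardness claim of [1], which appeals to converse-free grammar logics, must be read as admitting type (ii). Some proviso in (ii) is needed for regularity: $a\to\bar a\bar aa$ together with its converse is not regular [1, §2.3].

**Upper bound.** If $a$ has no rules, then $L_a=\{a\}$. Otherwise, suppose that the rules reachable from $a$ are right-linear. Take the nonterminals as states, with $a$ initial, and add one accepting state $f$. Then add:

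- a path from $c$ to $d$ spelling $u$, for each rule $c\to ud$;
- a path from $c$ to $f$ spelling $u$, for each rule $c\to u$;
- a transition $c\xrightarrow{c}f$, for each nonterminal $c$.

Accepting runs correspond to derivations from $a$. A transition of the last kind ends a derivation while a nonterminal is still present. So this automaton accepts $L_a$, and it has linear size. The left-linear case is the mirror image. Now apply (B).

**Lower bound.** We use the following classical result [10]. It is EXPTIME-hard to decide whether a formula $\chi$ of the basic modal logic K is true at every world of some nonempty Kripke model.

Write $\chi$ with the modality $b$, and take

$$S_0=\{a\to\varepsilon,\ \ a\to ba,\ \ \bar a\to\varepsilon,\ \ \bar a\to\bar a\bar b\}.$$

If $\chi$ is true throughout a model, put $R_a=W\times W$. This gives an $S_0$-model of $[a]\chi$.

Conversely, suppose that $[a]\chi$ is true at $w$ in an $S_0$-model. Since $b^*\subseteq L_a$, Lemma 1 shows that $\chi$ is true at every world reachable from $w$ by zero or more $b$-edges. This set is closed under $b$-successors, so restricting to it preserves the truth of $\chi$. Thus $\chi$ is true throughout a model.

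Hence $\chi\mapsto[a]\chi$ is a reduction to $S_0$-satisfiability. ∎
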